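# Are Bounded Contracts Learnable under Monotone Likelihood Ratios?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal wants to learn an $\varepsilon$-optimal bounded contract by offering contracts to an agent and observing which of $m$ outcomes occurs. In general this takes a number of queries exponential in $m$. Dütting, Feldman and Talgam-Cohen ask whether the monotone likelihood ratio property (MLRP), the standard assumption in the theory of moral hazard, removes this barrier. We show that the query complexity under MLRP is
$$\Big(1+\frac{1}{m\varepsilon^2}\Big)^{\Theta(m)},$$
up to a factor $\tilde O(\log m)$. Thus $\tilde O(\log m)$ queries suffice for every fixed accuracy, even with infinitely many actions. When outcomes are numerous, however, a factor $\exp(\Theta(1/\varepsilon^2))$ is unavoidable. We also answer two questions of Chen, Chen, Deng and Huang, whose polynomial algorithm assumes stochastic dominance, diminishing returns and a single agent type. Under stochastic dominance alone, the query complexity is $(1/\varepsilon)^{\Theta(m)}$. With a random type, the minimax regret has the same exponent as in the unrestricted problem, even if every type has two actions and satisfies all of these assumptions.

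## 1 Introduction

In the hidden-action model of contract design, an agent takes a costly action that produces a random outcome. The principal sees only the outcome, and so commits to a contract that attaches a payment to each outcome [GH83]. Computing a good contract requires the agent's costs and outcome distributions. A principal who lacks this information must experiment with contracts, a problem first studied by Ho, Slivkins and Vaughan [HSV16].

Without assumptions, experimentation is very slow. Following Zhu et al. [ZBY+23], Ai, Simchi-Levi and Zhong [ASZ26] showed that for a fixed number $m$ of outcomes, the minimax regret over $T$ rounds is $\tilde\Theta(T^{m/(m+1)})$. This rate is linear in $T$ once $m\ge\log T$.

Chen, Chen, Deng and Huang [CCDH24] showed that economic structure can help. They learn an $\varepsilon$-optimal bounded contract with $\tilde O(m^{11}/\varepsilon^{20})$ queries under two assumptions. First-order stochastic dominance (FOSD) says that costlier actions give better outcomes. The concavity of distribution function property (CDFP) says that every tail probability is a concave function of the cost. CDFP comes from the first-order approach to moral hazard [Rog85], and most familiar families of distributions violate it [Jew88]. The more widely accepted assumption is MLRP, under which a better outcome is evidence of more effort [Mil81]. It holds for binomial, Poisson and Gaussian outcomes whose mean grows with effort.

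### 1.1 Our Results

Dütting, Feldman and Talgam-Cohen [DFT26] pose the following open problem.

> *Can the exponential lower bound be circumvented under MLRP?*

Chen et al. leave two related directions open.

> *Does polynomial learnability survive under assumptions weaker than FOSD and CDFP? Does it extend to a distribution of agent types?*

#### Learnability under MLRP

Define
$$\Lambda=\Lambda(m,\varepsilon)=\Big(1+\frac1{m\varepsilon^2}\Big)^m\le e^{1/\varepsilon^2}.$$

**Main Theorem** (Theorems 3.1 and 4.1). *There are absolute constants $c,C,\varepsilon_0>0$ such that for all $m\ge4$ and $\varepsilon\le\varepsilon_0$, the query complexity of learning an $\varepsilon$-optimal bounded contract under MLRP lies between $\Lambda^c$ and $\tilde O(\log m)\cdot\Lambda^C$.*

For each fixed accuracy, MLRP therefore reduces the dependence on $m$ from exponential to nearly logarithmic. Yet no algorithm is polynomial in both $m$ and $1/\varepsilon$. In the online problem, the minimax regret is $\Theta(T/\sqrt{\log T})$ for all $m$ between $\log T$ and a small power of $T$ (Corollary 4.4).

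#### Summary of Techniques

Without CDFP, the best action may be a best response to only an exponentially small set of contracts. Our algorithm keeps a list of discovered actions and searches for missing ones.

The first ingredient is a *decomposition lemma*. Under MLRP, any action agrees on a prefix of the outcomes with a bounded monotone reweighting of one listed action, and likewise on a suffix. Every outcome in between is at least as likely under this action as under any listed one, so paying the maximum there can only help to expose it. The number of monotone reweightings, up to a small error, is bounded independently of $m$. This gives a short list of *probes*, contracts that either expose a new action or certify that none is worth finding.

The second ingredient is a *coarsening* step. Under MLRP, an action's probabilities control those of all other actions, except in its own tails. We use this to find, by binary search, polynomially many intervals of outcomes on which some nearly optimal contract is constant.

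For the lower bound, we hide the best action as a slightly discounted mixture of decoy actions. The agent takes it only if the contract is tuned correctly in many independent places at once.

#### Limits of Learnability

Both questions of Chen et al. have negative answers, the first in the sense that CDFP cannot be dropped. The table lists query complexities for payments in $[0,1]$. A subscript $m$ hides factors that depend on $m$.

| Assumptions | Queries | Source |
|---|---|---|
| None, random types allowed | $\tilde O_m(\varepsilon^{-(m+1)})$ | [ASZ26] |
| FOSD and CDFP | $\tilde O(m^{11}/\varepsilon^{20})$ | [CCDH24] |
| MLRP | $\Lambda^{\Theta(1)}$, up to $\tilde O(\log m)$ | Theorems 3.1, 4.1 |
| FOSD | $(1/\varepsilon)^{\Theta(m)}$ | Theorem 4.2 |
| Random types, each with MLRP, CDFP and two actions | $\Omega_m(\varepsilon^{-(m+1)})$ | Theorem 4.3 |

In particular, at a small constant accuracy FOSD requires $2^{\Theta(m)}$ queries, while $\tilde O(\log m)$ suffice under MLRP.

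### 1.2 Further Related Work

**Learning with a fixed type.** Cohen, Deligkas and Koren [CDK22] learn a restricted class of monotone contracts under stochastic dominance. Bacchiocchi et al. [BCMG24] obtain regret $\tilde O(m^nT^{4/5})$ for $n$ actions. Theorem 4.2 shows that no query bound polynomial in both $n$ and $m$ is possible. The lower bounds of [ZBY+23, ASZ26] discount one action among exponentially many. We borrow the idea of a discounted action, but our actions must form a chain, and $O(m)$ of them are enough.

**Learning with random types.** Sublinear regret with polynomial dependence on $m$ is known when the type only scales the costs, given either a bounded type density [BCC25] or two actions [PBC26]. Polynomial sample complexity is also known when types are observed [DFPS25]. In Theorem 4.3, types are hidden and also affect the outcome distribution. Its proof perturbs an equal-revenue distribution, as in Kleinberg and Leighton [KL03].

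**Earlier ideas in the algorithm.** Adding discovered actions one at a time, and bounding their number by a packing argument, follows [CCDH24]. Testing extreme points of a hypothesis appears in [PSTZ19, BCMG24]. Roth, Ullman and Wu [RUW16] use convex programs to induce a target response. Approximating monotone functions by histograms is classical [Bir87].

## 2 Preliminaries

**Notations.** Logarithms are in base $2$. For a distribution $f$ and a set $I$ of outcomes, $f(I)$ is the mass of $I$ and $\mathbf 1_I$ is its indicator vector. The point mass at $\omega$ is $e_\omega$. Products of vectors are pointwise.

### 2.1 Basic Model

We use the model of [CCDH24]. The outcomes are $\Omega=\{0,\dots,m-1\}$, with $m\ge2$ and known values $0\le v_0\le\dots\le v_{m-1}\le1$. The agent has an unknown, possibly infinite, set of actions. Action $a$ has outcome distribution $f_a$ and cost $c_a\in[0,1]$. There is a null action with distribution $e_0$ and cost $0$.

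A contract is a vector $p\in\mathbb R_{\ge0}^m$. The agent's utility from action $a$ and its optimal utility are
$$\ell_a(p)=\langle f_a,p\rangle-c_a,\qquad U(p)=\max_a\ell_a(p),$$
where the maximum is assumed to be attained. The agent takes a maximizer $a^*(p)$, breaking ties in favor of the principal and then by a fixed order. Our upper bounds hold for any fixed choice of maximizers. The principal's utility is $u(p)=\langle f_{a^*(p)},v-p\rangle$.

The *welfare* of action $a$ is $W_a=\ell_a(v)\le1$, so that $u(p)=W_{a^*(p)}-U(p)$. The function $U$ is continuous, convex and nondecreasing, and $U(0)=0$.

### 2.2 Bounded Contracts and Query Complexity

For $H\ge1$, a contract is *$H$-bounded* if it lies in $[0,H]^m$, and *bounded* if it is $1$-bounded. Let $\mathrm{OPT}_H$ be the supremum of $u$ over $H$-bounded contracts.

A query is any contract $p$, and it returns an independent sample from $f_{a^*(p)}$. A learning algorithm must output an $H$-bounded contract with utility at least $\mathrm{OPT}_H-\varepsilon$, with probability at least $1-\delta$. Unless stated otherwise, $H=1$ and $\delta=1/2$.

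In the online problem, the principal offers bounded contracts $p^1,\dots,p^T$, and the regret is $T\cdot\mathrm{OPT}_1-\mathbf E\sum_tu(p^t)$. If the regret is at most $\varepsilon T/2$, then by Markov's inequality the contract of a uniformly random round is $\varepsilon$-optimal with probability at least $1/2$.

We will use the robustification of [DRT21, ZBY+23, CCDH24] in the following form. For $0<\theta<1$, let $p^\theta=(1-\theta)p+\theta v$. This contract is $H$-bounded whenever $p$ is.

**Lemma 2.1 (Robustification).** *For every contract $p$ and action $a$,*
$$\frac{u(p^\theta)}{1-\theta}\ \ge\ \frac{U(p^\theta)-U(p)}{\theta}\ \ge\ \langle f_a,v-p\rangle-\frac{U(p)-\ell_a(p)}{\theta}.$$
*In particular, the middle term is at least $u(p)$.*

*Proof.* Every action $b$ satisfies $\ell_b(p^\theta)=\ell_b(p)+\theta\langle f_b,v-p\rangle$. Taking $b=a$ gives the second inequality. Taking $b=a^*(p^\theta)$ gives the first, because $v-p^\theta=(1-\theta)(v-p)$. ∎

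### 2.3 Assumptions

Write $f\preceq g$ if $f(\omega)g(\omega')\ge f(\omega')g(\omega)$ for all $\omega<\omega'$. This says that $g/f$ is nondecreasing, in a form that allows zero probabilities. Let $F_a(\omega)=\sum_{\omega'\ge\omega}f_a(\omega')$.

- **MLRP.** If $c_a\le c_b$, then $f_a\preceq f_b$.
- **FOSD.** If $c_a\le c_b$, then $F_a\le F_b$ pointwise.
- **CDFP.** If $c_x=\lambda c_a+(1-\lambda)c_b$ with $\lambda\in[0,1]$, then $F_x\ge\lambda F_a+(1-\lambda)F_b$.

Summing the defining inequalities shows that MLRP is preserved when intervals of outcomes are merged. Merging into two intervals shows that MLRP implies FOSD.

## 3 Learnability of Bounded Contracts under MLRP

Let
$$\Gamma=\min\left\{(2H)^{1/\varepsilon^2},\ \binom{m+\lceil\varepsilon^{-2}\rceil}{m}\right\}.$$

**Theorem 3.1.** *Assume MLRP and let $0<\varepsilon,\delta\le1/2$. An $\varepsilon$-optimal $H$-bounded contract can be learned with either*

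1. *$\tilde O(\log m)\cdot(H\Gamma)^{O(1)}\log\frac1\delta$ queries, each with payments $O(H^2/\varepsilon^4)$; or*
2. *$(mH\Gamma)^{O(1)}\log\frac1\delta$ queries, each of them $H$-bounded.*

*The running time is polynomial in $m$ and the query bound. For $H=1$, we have $\Gamma\le\Lambda^{O(1)}$.*

**Algorithm Outline.** Part 1 uses all three steps below. Part 2 skips Step I.

> **Step I: Coarsening.** Round the values and merge the outcomes into $\mathrm{poly}(H/\varepsilon)$ intervals (Section 3.1). Continue on the merged instance, with $\varepsilon/2$ in place of $\varepsilon$.
>
> **Step II: Probing.** Let $\eta=1/\lceil168/\varepsilon^2\rceil$. Keep a set $S$ of discovered actions, initially the null action alone. Each $s\in S$ is known through estimates $\hat f_s$ and $\hat\ell_s$. Let $\hat U=\max_{s\in S}\hat\ell_s$.
> 1. Compute the probes of $S$ (Definition 3.6).
> 2. For each probe $q$, obtain estimates $\hat f,\hat\ell$ of the action $a^*(q)$ (Lemma 3.4).
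> 3. If $\hat\ell(q)>\hat U(q)+3\eta$ for some probe $q$, add one such action to $S$ and repeat. Otherwise go to Step III.
>
> **Step III: Robustification.** Let $\theta=\varepsilon/2$. Find $\hat p\in[0,H]^m$ maximizing $\hat U(p^\theta)-\hat U(p)$ subject to $\hat U(p)\le3/2$. Return $\hat p^{\,\theta}$.

### 3.1 Design and Analysis of the Coarsening Step

Set
$$\xi=\varepsilon/16,\qquad\beta=\xi^2/H,\qquad\gamma=\beta^2,\qquad D=\lfloor1/(\beta\gamma)\rfloor+1.$$
Round the values down to multiples of $\xi$, keeping the agent's responses unchanged. This lowers the utility of every contract by an amount in $[0,\xi]$. In this subsection, $v$, $u$ and $W$ refer to the rounded values. A *level* is a maximal interval of outcomes with equal value. There are at most $1+1/\xi$ levels.

**Testing an interval.** Let $\mu(I)=\sup_af_a(I)$, and call $I$ *light* if $\mu(I)\le3\gamma$. To test $I$, query the contract $(2/\gamma)\mathbf 1_I$ repeatedly and estimate the probability of $I$ to within $\gamma/2$. The interval *passes* if the estimate is at least $2\gamma$.

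Since costs lie in $[0,1]$, the agent's response puts mass at least $\mu(I)-\gamma/2$ on $I$. Hence, when the estimates are accurate, an interval that passes has $\mu(I)\ge\gamma$, and an interval that fails is light.

**Building the cells.** We partition each level into *cells* by peeling off *blocks*. Let $[l,r]$ be the remaining part of the level. If it fails the test, it becomes a cell and the level is finished. Otherwise, binary search finds $x\in[l,r]$ such that $[l,x]$ passes and $[l,x-1]$ fails or is empty. We remove the block $[l,x]$ and split it into the cells $\{x\}$ and, if nonempty, $[l,x-1]$.

We peel $2D$ blocks from the left in this way, and then $2D$ blocks symmetrically from the right, stopping early if the level is used up. Whatever remains is a single cell, the *core* of the level.

Every cell is a singleton, light, or a core, and every block has $\mu\ge\gamma$. There are $O(D/\xi)=\mathrm{poly}(H/\varepsilon)$ cells and $O((D/\xi)\log m)$ tests. By Hoeffding's inequality,
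$$\mathrm{poly}(H/\varepsilon)\cdot\log m\cdot\log\frac{\log m}{\delta}\tag{1}$$
queries make all tests accurate with probability at least $1-\delta/2$. We assume this event.

The *bulk* $B_a$ of action $a$ is the set of outcomes $\omega$ with $f_a([0,\omega])\ge\beta$ and $f_a([\omega,m-1])\ge\beta$. It is an interval, and $f_a(B_a)\ge1-2\beta$.

**Lemma 3.2.** *For all actions $a$ and $b$, we have $f_b\le f_a/\beta$ on $B_a$. Consequently, $B_a$ contains fewer than $D$ blocks.*

*Proof.* Let $\omega\in B_a$. If $f_a\preceq f_b$, sum $f_a(\omega)f_b(\omega')\ge f_a(\omega')f_b(\omega)$ over $\omega'\ge\omega$ to get $f_a(\omega)\ge\beta f_b(\omega)$. If $f_b\preceq f_a$, sum the same inequality over $\omega'\le\omega$. It follows that every block inside $B_a$ has $f_a$-mass at least $\beta\gamma$, and blocks are disjoint. ∎

**Lemma 3.3 (Coarsening).** *For every $H$-bounded contract $p$, there is an $H$-bounded contract $q$, constant on each cell, with $u(q)\ge u(p)-7\xi$.*

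*Proof.* Let $a=a^*(p)$, $f=f_a$ and $B=B_a$.

*Case 1: $B$ meets no core.* On each cell $I\subseteq B$ with $f(I)>0$, let $\bar p$ be the $f$-average of $p$ over $I$. Let $\bar p=0$ elsewhere. At most two cells meet $B$ without lying inside it, and they are light. Hence
$$0\le\langle f,p-\bar p\rangle\le H(2\beta+6\gamma)\le3\xi^2.$$

Now take any action $b$. By Lemma 3.2 and MLRP, $f_b=\lambda f$ on $B$ for a monotone function $\lambda:B\to[0,1/\beta]$. On a cell $I\subseteq B$ we have $\sum_If\cdot(\bar p-p)=0$, and therefore
$$\sum_If_b\cdot(\bar p-p)=\sum_I\big(\lambda-\min_I\lambda\big)f\cdot(\bar p-p)\le Hf(I)\big(\max_I\lambda-\min_I\lambda\big).$$
Singletons contribute nothing. The other cells in $B$ have $f(I)\le3\gamma$, and their oscillations sum to at most $1/\beta$. On all remaining cells, $\bar p=0\le p$. So $\langle f_b,\bar p-p\rangle\le3\gamma H/\beta=3\xi^2$.

It follows that $U(\bar p)-\ell_a(\bar p)\le6\xi^2$ and $\langle f,v-\bar p\rangle\ge u(p)$. The contract $q=\bar p^{\,\xi}$ is constant on cells, and Lemma 2.1 gives $u(q)\ge(1-\xi)(u(p)-6\xi)\ge u(p)-7\xi$.

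*Case 2: $B$ meets the core $C$ of a level $X$.* If $c_a>1-\xi$, then $u(p)\le W_a<\xi$ and the zero contract suffices. Otherwise, let $C^+$ be $C$ together with the $D$ nearest blocks on each side, and let $q=(c_a+\xi)\mathbf 1_{C^+}$. By Lemma 3.2, $B\subseteq C^+$, and every bulk that meets $C^+$ lies in $X$.

We have $\ell_a(q)\ge\xi-2\beta>2\beta$. So the response $b=a^*(q)$ satisfies $f_b(C^+)>2\beta$. Its bulk therefore meets $C^+$, which gives $f_b(X)\ge1-2\beta$. Writing $v_X$ for the value on $X$, we obtain
$$u(q)\ge v_X-2\beta-c_a-\xi,\qquad u(p)\le W_a\le v_X+2\beta-c_a.$$
The loss is at most $\xi+4\beta\le2\xi$. ∎

### 3.2 Design and Analysis of the Probing Step

In this subsection, $m$, $v$ and $\varepsilon$ refer to the instance and accuracy given to Step II.

**Lemma 3.4 (Estimating a Response).** *Let $q$ be $H$-bounded and let $s=a^*(q)$. With $O(H^2\eta^{-2}(m+\log\frac1{\delta'}))$ queries, all $H$-bounded, we can compute a distribution $\hat f_s$ and an affine function $\hat\ell_s$ with gradient $\hat f_s$ such that, with probability at least $1-\delta'$,*
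$$H\|\hat f_s-f_s\|_1\le\eta\qquad\text{and}\qquad|\hat\ell_s-\ell_s|\le\eta\ \text{ on }[0,H]^m.\tag{2}$$

*Proof.* Query $q$ repeatedly and let $\hat f_s$ be the empirical distribution. The stated number of samples gives $H\|\hat f_s-f_s\|_1\le\eta/2$.

The number $\langle f_{a^*(tq)},q\rangle$ is a subgradient of the convex function $t\mapsto U(tq)$. Hence $U(q)=\int_0^1\langle f_{a^*(tq)},q\rangle\,dt$. If we query $tq$ for a uniform $t\in[0,1]$ and see outcome $\omega$, then $q_\omega\in[0,H]$ is an unbiased estimate of $U(q)$. Averaging gives a number $\bar U$ within $\eta/2$ of $U(q)$. Put $\hat\ell_s(p)=\bar U+\langle\hat f_s,p-q\rangle$, and compare with $\ell_s(p)=U(q)+\langle f_s,p-q\rangle$. ∎

We assume from now on that all estimates satisfy (2). The null action is known exactly. Writing $U_S=\max_{s\in S}\ell_s$, we then have $|\hat U-U_S|\le\eta$ and $\hat U\le U+\eta$ on $[0,H]^m$.

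The next lemma describes an undiscovered action in terms of the discovered ones.

**Lemma 3.5 (Decomposition).** *Let $f$ be the distribution of any action. There are actions $a,b\in S$, a partition of $\Omega$ into a prefix $L$, an interval $J$ and a suffix $R$ (each possibly empty), a nondecreasing $\phi:\Omega\to[0,1]$, and a nonincreasing $\psi:\Omega\to[0,1]$ such that*
$$f=\phi f_a\ \text{ on }L,\qquad f\ge\max_{s\in S}f_s\ \text{ on }J,\qquad f=\psi f_b\ \text{ on }R.$$

*Proof.* Let $l$ be the largest outcome such that $f(l)<f_a(l)$ for some $a\in S$ with $f_a\preceq f$. Let $L=[0,l]$, or $L=\emptyset$ if there is no such outcome. For $\omega\le l$, the inequality $f_a(\omega)f(l)\ge f_a(l)f(\omega)$ gives $f(\omega)\le f_a(\omega)$. On the support of $f_a$ within $L$, the ratio $f/f_a$ is thus nondecreasing and at most $1$. It extends to the required $\phi$.

Symmetrically, let $r$ be the smallest outcome such that $f(r)<f_b(r)$ for some $b\in S$ with $f\preceq f_b$. Let $R=[r,m-1]\setminus L$, or $R=\emptyset$ if there is none. The same argument gives $\psi$.

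By MLRP, every $f_s$ is comparable with $f$. So $f\ge f_s$ outside $L\cup R$. ∎

We now discretize $\phi$ and $\psi$. For $s\in S$, partition $\Omega$ from left to right. Each part is the longest available interval of $\hat f_s$-mass at most $\eta/H$, or a singleton if there is none. Two consecutive parts have total mass above $\eta/H$, so the number of parts is at most
$$K=\min\{m,\lfloor2H/\eta\rfloor+1\}.$$
An *$s$-staircase* is a monotone function $\Omega\to\{0,\eta,\dots,1\}$ that is constant on each part. In each direction of monotonicity, the number of $s$-staircases is at most
$$M=\binom{K+1/\eta}{K}.$$

Given a monotone $\phi:\Omega\to[0,1]$, take its minimum on each part and round it down to a multiple of $\eta$. This gives an $s$-staircase $\phi'\le\phi$. The oscillations of $\phi$ on the parts sum to at most $1$, and they vanish on singletons. So for every $H$-bounded $p$,
$$\langle(\phi-\phi')\hat f_s,p\rangle\le\eta\langle\hat f_s,p\rangle+\eta.\tag{3}$$

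**Definition 3.6 (Probes).** Consider any $a,b\in S$, any partition $(L,J,R)$ into a prefix, an interval and a suffix, any nondecreasing $a$-staircase $\phi'$, and any nonincreasing $b$-staircase $\psi'$. Let $g=\phi'\hat f_a\mathbf 1_L+\psi'\hat f_b\mathbf 1_R$. The corresponding *probe* is a contract that maximizes
$$\langle g,q\rangle-\hat U(q)\quad\text{over }q\in[0,H]^m\text{ with }q=H\text{ on }J.$$

Each probe is found by a linear program, and there are at most $(m+1)^2|S|^2M^2$ probes. If none of them exposes a new action, then $\hat U$ is accurate on every contract that matters.

**Lemma 3.7 (Certificate).** *When Step II ends, every $H$-bounded $p$ with $U(p)\le2$ satisfies $U(p)\le\hat U(p)+20\eta$.*

*Proof.* Let $x=a^*(p)$ and apply Lemma 3.5 to $f=f_x$. Let $p'$ equal $H$ on $J$ and $p$ elsewhere. Since $f\ge f_s$ on $J$, raising these payments helps $x$ at least as much as any $s\in S$. Thus
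$$\ell_x(p')-U_S(p')\ge\ell_x(p)-U_S(p).\tag{4}$$

Round $\phi$ and $\psi$ to staircases $\phi'$ and $\psi'$. Let $g$ and $q$ be the corresponding vector and probe. Define
$$\bar g=\phi\hat f_a\mathbf 1_L+\psi\hat f_b\mathbf 1_R,\qquad G(r)=\langle g,r\rangle+Hf(J)-c_x.$$
By (2), every $H$-bounded contract $r$ that equals $H$ on $J$ satisfies
$$\big|\ell_x(r)-G(r)-\langle\bar g-g,r\rangle\big|\le2\eta.$$
Since $\bar g\ge g$, this gives $\ell_x(q)\ge G(q)-2\eta$.

For $s\in S$ we have $\langle\hat f_s,p\rangle\le U(p)+c_s+\eta\le4$. So (3) yields $\langle\bar g-g,p'\rangle=\langle\bar g-g,p\rangle\le10\eta$, and hence $G(p')\ge\ell_x(p')-12\eta$.

The probe $q$ did not add an action, so $U(q)\le\hat U(q)+4\eta$. Using the optimality of $q$ and then (4),
$$\begin{aligned}4\eta&\ge\ell_x(q)-\hat U(q)\ \ge\ G(q)-\hat U(q)-2\eta\ \ge\ G(p')-\hat U(p')-2\eta\\&\ge\ell_x(p')-U_S(p')-15\eta\ \ge\ \ell_x(p)-U_S(p)-15\eta\ \ge\ U(p)-\hat U(p)-16\eta.\end{aligned}$$
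This proves the lemma. ∎

**Lemma 3.8 (Number of Iterations).** *At all times, $|S|\le2Hm/\eta$.*

*Proof.* Let $\Phi_a=c_a+2H\sum_{\omega\ge1}F_a(\omega)\in[0,2Hm-1]$. If $c_a\le c_b$, then FOSD gives $\|f_a-f_b\|_1\le2\sum_{\omega\ge1}(F_b(\omega)-F_a(\omega))$. Hence $|\ell_a-\ell_b|\le|\Phi_a-\Phi_b|$ on $[0,H]^m$.

An action $x$ added at probe $q$ satisfies $\ell_x(q)>\hat U(q)+2\eta\ge\ell_s(q)+\eta$ for all earlier $s\in S$. So the numbers $\Phi_s$, for $s\in S$, are more than $\eta$ apart. ∎

### 3.3 Proof of Theorem 3.1

We first analyze Steps II and III alone, which proves Part 2.

**Query Complexity.** While all estimates satisfy (2), Lemma 3.8 bounds the number of calls to Lemma 3.4 by $(2Hm/\eta)^3(m+1)^2M^2$. We stop if this number is exceeded, and choose $\delta'$ by a union bound. The total is $\mathrm{poly}(m,H,1/\varepsilon)\cdot M^2\log(M/\delta)$ queries.

We claim that $M\le\Gamma^{O(1)}$. First, $M\le(e(K\eta+1))^{1/\eta}\le(2H)^{4/\eta}$. Second,
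$$M\le\prod_{i=1}^m\Big(1+\frac1{\eta i}\Big)\le\prod_{i=1}^m\Big(1+\frac{\lceil\varepsilon^{-2}\rceil}{i}\Big)^{168}=\binom{m+\lceil\varepsilon^{-2}\rceil}{m}^{168}.$$
Since also $\Gamma\ge1/\varepsilon$, the bound in Part 2 follows.

Now let $H=1$. If $m\varepsilon^2\ge1$, then $\Gamma\le2^{1/\varepsilon^2}\le\Lambda$, because $2^x\le1+x$ on $[0,1]$. Otherwise, $\Gamma\le\big(e(1+\frac2{m\varepsilon^2})\big)^m\le\Lambda^4$.

**Computational Complexity.** Step II solves one linear program per probe. Step III solves one for each $s\in S$, with objective $\hat\ell_s(p^\theta)-\hat U(p)$.

**Approximation Guarantee.** We first check that $U(\hat p)\le2$. Otherwise $U(t\hat p)=2$ for some $t\in(0,1)$. Since $\hat U$ is nondecreasing, Lemma 3.7 would give $\hat U(\hat p)\ge2-20\eta>3/2$, a contradiction.

Let $p$ be any $H$-bounded contract with $u(p)\ge0$. The zero contract is one such. Then $U(p)\le1$, and $U(p^\theta)\le1$ by convexity. So $p$ is feasible in Step III, and Lemma 3.7 applies to both $\hat p$ and $p^\theta$. Together with $\hat U\le U+\eta$, this gives
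$$\begin{aligned}U(\hat p^{\,\theta})-U(\hat p)&\ge\hat U(\hat p^{\,\theta})-\hat U(\hat p)-21\eta\\&\ge\hat U(p^\theta)-\hat U(p)-21\eta\ \ge\ U(p^\theta)-U(p)-42\eta.\end{aligned}$$
By Lemma 2.1, $u(\hat p^{\,\theta})\ge(1-\theta)(u(p)-42\eta/\theta)\ge u(p)-\varepsilon$.

**Adding the Coarsening Step.** Treat each cell as one outcome with its rounded value. The merged instance satisfies MLRP and has at most $\min\{m,\mathrm{poly}(H/\varepsilon)\}$ outcomes. Its contracts are the contracts that are constant on cells, so we can query it directly. Run Steps II and III on it with parameters $\varepsilon/2$ and $\delta/2$.

By Lemma 3.3, the total loss is at most $\xi+7\xi+\varepsilon/2=\varepsilon$. The number of queries is (1) plus $(H\Gamma)^{O(1)}\log\frac1\delta$. The largest payment is $2/\gamma=O(H^2/\varepsilon^4)$. This proves Part 1. ∎

## 4 Limits of Learnability

The lower bounds below allow queries with arbitrarily large payments. The first two hold even if each query reveals the chosen action's cost and distribution. Throughout, $\varepsilon_0$ is a sufficiently small absolute constant. All hard instances have $v_0=0$ and $v_\omega=1$ for $\omega\ge1$.

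**Theorem 4.1 (Hardness under MLRP).** *For $m\ge4$ and $\varepsilon\le\varepsilon_0$, learning under MLRP requires $\Lambda^{\Omega(1)}$ queries.*

**Theorem 4.2 (Hardness under FOSD).** *For $m\ge6$ and $\varepsilon\le\varepsilon_0$, the query complexity under FOSD is $(1/\varepsilon)^{\Theta(m)}$. Moreover, for $\varepsilon=2^{-19}$, FOSD instances with at most $16m$ actions require $2^{\lfloor m/2\rfloor-3}-1$ queries.*

In the model with *random types*, each query is answered by a fresh agent drawn from an unknown distribution. The utility $u$ is averaged over this distribution.

**Theorem 4.3 (Hardness with Random Types).** *Let $N=\lfloor1/(1600m\varepsilon)\rfloor$ and suppose $N^{m-1}\ge256$. Learning with random types requires at least $N^{m+1}$ queries, even if every type has only the null action and one other action, and satisfies MLRP and CDFP.*

By the conversion in Section 2.2, Theorem 4.3 gives regret $\Omega_m(T^{m/(m+1)})$. For arbitrary type distributions, regret $\tilde O_m(T^{m/(m+1)})$ is achievable [ASZ26, Theorem 3.1]. So with random types, these assumptions do not improve the exponent. For a single type we get the following rate.

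**Corollary 4.4.** *There is a constant $c>0$ such that for $\log T\le m\le T^c$, the minimax regret under MLRP is $\Theta(T/\sqrt{\log T})$.*

*Proof.* For the upper bound, run Part 2 of Theorem 3.1 with $\varepsilon^{-2}=c\log T$ and $\delta=1/T$, and then keep offering its output. For small $c$, learning takes $O(\sqrt T\log T)$ rounds.

For the lower bound, take $\varepsilon^{-2}=C\log T$. Since $\Lambda$ increases with $m$, we have $\Lambda\ge(1+C)^{\log T}$. For large $C$, Theorem 4.1 then requires more than $T$ queries. So the regret exceeds $\varepsilon T/2$. ∎

### 4.1 Hiding an Action among Decoys

Let $\theta=16\varepsilon$. Fix integers $k\ge1$ and $N\ge32$ with
$$32\,\theta N^2\le1,\tag{5}$$
and let $\mathcal T=\{1/N,2/N,\dots,1\}$. We specify an action by its distribution $f$ and welfare $W$. Its cost is then $1-f(0)-W$, and the agent's utility from it is $W-\langle f,y\rangle$, where $y=v-p$.

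**Definition 4.5 (Decoy System).** A decoy system consists of actions $(j,t)\in[k]\times\mathcal T$, with distributions $g_{j,t}$ and welfares $W_{j,t}$, and one action with distribution $h$ and welfare $1/4$. They must satisfy the following conditions.

- **(D1)** $g_{j,t}(0)\in[\frac25,\frac12]$, $W_{j,t}\in[\frac{1-\theta}4,\frac14]$, and $h(0)=\frac1{16}$.
- **(D2)** For each $\sigma\in\mathcal T^k$, there is a bounded contract $p$ with $p_0=0$ and $\ell_h(p)=0$ such that $\ell_{j,t}(p)\le0$ for all $(j,t)$, with equality when $t=\sigma_j$.
- **(D3)** For each contract $p$ and each $j$, at most two values of $t$ satisfy $\ell_{j,t}(p)\ge\max_{t'}\ell_{j,t'}(p)-2\theta^2$.

The *base instance* consists of the null action, the decoy system, and the action
$$h^+=h+2\theta(h-e_0),\qquad W^+=\frac14+\frac{\theta}{2(1+2\theta)}.$$
For $\sigma\in\mathcal T^k$, let $\bar g$ and $\bar W$ be the averages of $g_{j,\sigma_j}$ and $W_{j,\sigma_j}$ over $j$. The instance $I_\sigma$ adds one *hidden action* to the base instance:
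$$f_\sigma=\frac{h^++\bar g}2,\qquad W_\sigma=\frac{1+2\theta}8+\frac{\bar W}2=\frac{W^++\bar W}2+\frac{\theta^2}{2(1+2\theta)}.$$

By (5), $\theta\le2^{-15}$, so $h^+$ is a distribution. The decoys cost between $0.25$ and $0.36$, and the hidden action costs between $0.46$ and $0.53$. Action $h$ costs $11/16$, and the cost of $h^+$ lies in $(11/16,\,0.69)$. The order of costs is therefore
$$\text{null}<\text{decoys}<\text{hidden}<h<h^+.\tag{6}$$

**Lemma 4.6 (Hiding).** *An algorithm that succeeds with probability at least $1/2$ on every $I_\sigma$ makes at least $\frac12(N/8)^{k/2}-1$ queries.*

*Proof.* *Base actions give the principal at most $1/4$.* The principal's utility is at most the welfare, so only $h^+$ needs an argument. If the agent weakly prefers $h^+$ to $h$, then $2\theta\langle h-e_0,y\rangle\le W^+-\frac14$. Equivalently, $(1+2\theta)\langle h-e_0,y\rangle\le\frac14$. Since $y_0=-p_0\le0$,
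$$\langle h^+,y\rangle=y_0+(1+2\theta)\langle h-e_0,y\rangle\le\tfrac14.$$

*The hidden action gives more.* Under the contract in (D2), $\langle h^+,y\rangle=(1+2\theta)/4>W^+$ and $\langle\bar g,y\rangle=\bar W$. So the hidden action gives the agent utility $0$, and no action gives more. Hence, in $I_\sigma$,
$$\mathrm{OPT}_1\ge W_\sigma\ge\tfrac14+\tfrac\theta8=\tfrac14+2\varepsilon.$$

*A fixed contract rarely exposes it.* Suppose the hidden action maximizes the agent's utility under $p$. Then
$$U(p)\le\frac12U(p)+\frac1{2k}\sum_j\ell_{j,\sigma_j}(p)+\frac{\theta^2}2.$$
So the nonnegative gaps $\max_t\ell_{j,t}(p)-\ell_{j,\sigma_j}(p)$ average at most $\theta^2$. At least half of them are therefore at most $2\theta^2$. For a fixed $p$ and a uniform $\sigma$, (D3) bounds the probability of this event by $2^k(2/N)^{k/2}=(8/N)^{k/2}$.

Now run an algorithm with $Q$ queries on the base instance. Its queries and its output are $Q+1$ contracts independent of $\sigma$. Unless the hidden action is a maximizer under one of them, the run on $I_\sigma$ with the same randomness is identical, and its output earns at most $1/4$. So the average success probability is at most $(Q+1)(8/N)^{k/2}$. ∎

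### 4.2 The Hard Instances

*Proof sketch of Theorem 4.1.* The decoys are truncations of one distribution, a discrete version of the uniform distributions on growing intervals. Their costs must increase along the chain, so each of the $k$ families can use only a $1/k$ share of the cost range. This leaves room for $N$ distinguishable decoys per family when $kN^2=O(1/\varepsilon^2)$. The full proof is in Appendix A.1.

*Proof sketch of Theorem 4.2.* Under FOSD, a bump of probability can sweep across all outcomes $N$ times. We can then order the decoys by $t$ first, and the constraint on $k$ disappears. The full proof is in Appendix A.2.

*Proof sketch of Theorem 4.3.* Each type responds to a single linear function of the contract. We add a cosine wave to the cost distribution in every direction, with phases that agree at one hidden contract. Bessel's inequality limits what a query can reveal about that contract. The full proof is in Appendix A.3.

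### 4.3 Discussion

The bounds under MLRP match up to a constant in the exponent, and we have not optimized the constants. We do not know the exact exponent of $1/\varepsilon$ for fixed $m$, or whether the factor $\tilde O(\log m)$ is necessary. Our results also do not cover CDFP without FOSD.

## Appendix A. Missing Proofs from Section 4

### A.1 Proof of Theorem 4.1

Suppose that $2k+2\le m$, that (5) holds, and that
$$\rho:=32k\theta^2N^2\le\tfrac1{16}.\tag{7}$$
Only the outcomes $0,\dots,2k+1$ will have positive probability.

Define weights $r_0=r_1=4k$ and $r_\omega=1$ for $2\le\omega\le2k$. Let $Z_{j,t}=8k+2j-2+t\in[8k,10k]$, and set
$$g_{j,t}=\frac{(r_0,\dots,r_{2j-1},\,t,\,0,\dots,0)}{Z_{j,t}},\qquad W_{j,t}=\frac14-\frac{\rho t^2}{Z_{j,t}}.$$
Let $h(0)=1/16$ and
$$h(\omega)=r_\omega\Big(\frac1{32k}+\frac{\omega-1}{8k^2}\Big)\quad\text{for }1\le\omega\le2k.$$
Then $h(1)=1/8$ and $h([2,2k])\le5/16$. The remaining mass, at least $1/2$, goes to outcome $2k+1$.

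**Condition (D1).** We have $g_{j,t}(0)=4k/Z_{j,t}\in[\frac25,\frac12]$, and $\rho/(8k)=4\theta^2N^2\le\theta/8$ by (5).

**Condition (D2).** Put $z_\omega=p_\omega-v_\omega+\frac14$. Then $\ell_h(p)=\langle h,z\rangle$ and
$$Z_{j,t}\,\ell_{j,t}(p)=\sum_{\omega<2j}r_\omega z_\omega+tz_{2j}-\rho t^2.\tag{8}$$
Given $\sigma$, choose
$$z_0=\tfrac14,\qquad z_1=-\tfrac14-\frac{\rho\sigma_1^2}{4k},\qquad z_{2j}=2\rho\sigma_j\ \ (1\le j\le k),$$
$$z_{2j+1}=\rho(\sigma_j^2-2\sigma_j-\sigma_{j+1}^2)\ \ (1\le j<k).$$
By induction, $\sum_{\omega<2j}r_\omega z_\omega=-\rho\sigma_j^2$. So (8) equals $-\rho(t-\sigma_j)^2$.

We have $|z_\omega|\le2\rho$ for $2\le\omega\le2k$, and hence $|\sum_{\omega\le2k}h(\omega)z_\omega|\le\frac1{64}+\rho\le\frac18$. Thus some $z_{2k+1}\in[-\frac14,\frac14]$ makes $\langle h,z\rangle=0$. The contract has $p_0=0$ and $p_\omega=z_\omega+\frac34\in[0,1]$ for $1\le\omega\le2k+1$. Unused outcomes are paid zero.

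**Condition (D3).** Let $V=\max_t\ell_{j,t}(p)$. By (8), $P(t)=Z_{j,t}(V-\ell_{j,t}(p))$ is a quadratic in $t$ with leading coefficient $\rho$. It is nonnegative on $\mathcal T$. If $t_1<t_2<t_3$ all satisfied the inequality in (D3), then $P(t_1),P(t_3)\le20k\theta^2$. This would give
$$P(t_2)\le20k\theta^2-\rho(t_2-t_1)(t_3-t_2)\le20k\theta^2-32k\theta^2<0.$$

**Order of costs.** Decoy $(j,t)$ costs $\frac34-(4k-\rho t^2)/Z_{j,t}$, which strictly increases with $t$. The cost also strictly increases from $(j,1)$ to $(j+1,1/N)$. Indeed, the denominator grows from $Z=Z_{j,1}$ to more than $Z+1$, and $(4k-\rho)/Z>4k/(Z+1)$ because $4k>\rho(Z+1)$. Together with (6), this orders all actions by cost.

**MLRP.** We first note that $\preceq$ is transitive. Let $f\preceq g\preceq f'$ and $\omega<\omega'$. We may assume $f(\omega')f'(\omega)>0$. If $g(x)>0$ for some $x\le\omega'$, then $f\preceq g$ forces $g(\omega')>0$. If $g(x)>0$ for some $x\ge\omega$, then $g\preceq f'$ forces $g(\omega)>0$. Since $g\ne0$, these two facts make both $g(\omega)$ and $g(\omega')$ positive. We can then multiply the two defining inequalities and cancel them.

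It therefore suffices to compare consecutive actions.

1. The null action satisfies $e_0\preceq f$ for every $f$.
2. Passing to the next decoy raises the weight of the last outcome in the support, or extends the support to the right. Both operations respect $\preceq$.
3. The last decoy is proportional to $r$, so we need $f_\sigma/r$ to be nondecreasing on $[0,2k]$. The ratio $\bar g/r$ is equal at outcomes $0$ and $1$. At each later step, only one of its $k$ summands can change, so it falls by an amount in $[0,1/(8k^2)]$. The ratio $h^+/r$ rises from outcome $0$ to outcome $1$, and it rises by at least $1/(8k^2)$ at each later step. Hence $g_{k,1}\preceq f_\sigma$.
4. On $[1,2k+1]$, the ratio $h^+/h$ is constant. The ratio $\bar g/h$ is nonincreasing there, because $\bar g/r$ is nonincreasing, $h/r$ is increasing, and $\bar g(2k+1)=0$. With $s=\bar g(0)=\bar g(1)\ge\frac25$, we also have
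$$\frac{2f_\sigma(0)}{h(0)}\ge16s>8s+1+2\theta=\frac{2f_\sigma(1)}{h(1)}.$$
Hence $f_\sigma\preceq h$.
5. The ratio $h^+/h$ is below $1$ at outcome $0$ and equals $1+2\theta$ on $[1,2k+1]$. Hence $h\preceq h^+$.

**Choice of parameters.** Conditions (5) and (7) read $N^2\le2^{-9}/\varepsilon$ and $kN^2\le2^{-17}/\varepsilon^2$. For $\varepsilon\le2^{-21}$, let
$$k=\min\big\{\lfloor m/2\rfloor-1,\ \lfloor2^{-29}\varepsilon^{-2}\rfloor\big\},$$
and let $N$ be the largest integer satisfying both conditions. Then $N\ge64$, so $(N/8)^{k/2}\ge N^{k/4}$.

If $k$ equals the second term, then $k=\Omega(\varepsilon^{-2})=\Omega(\log\Lambda)$. Otherwise $k\ge m/5$ and $m\varepsilon^2<1$. In that case $X=1+1/(m\varepsilon^2)$ satisfies $X\le2/(m\varepsilon^2)\le\varepsilon^{-2}$. Hence
$$N^2=\Omega\big(\min\{1/\varepsilon,\ 1/(m\varepsilon^2)\}\big)=\Omega(\sqrt X).$$
As $N\ge64$, this gives $\log N=\Omega(\log X)$.

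In both cases $N^{k/4}\ge\Lambda^{\Omega(1)}$. Since $\Lambda\ge\varepsilon^{-2}$, the constants in Lemma 4.6 are absorbed when $\varepsilon_0$ is small. ∎

### A.2 Proof of Theorem 4.2

**Upper bound.** Suppose $\|p-p^*\|_\infty\le\theta^2$. Lemma 2.1 with $a=a^*(p^*)$ gives $u(p^\theta)\ge u(p^*)-4\theta$. So it suffices to take $\theta=\varepsilon/8$ and estimate $u(p^\theta)$ to within $\varepsilon/4$ at every point $p$ of a $\theta^2$-grid. This uses $(1/\varepsilon)^{O(m)}$ queries.

**Lower bound.** Return to $\theta=16\varepsilon$. Let $k=\lfloor m/2\rfloor-2$, let $N\ge32$ satisfy (5), and put $\rho=3\theta^2N^2$ and $s_j=j/(kN^2)$. Define
$$g_{j,t}=\frac12e_0+\frac{1-t}4e_1+\frac{(1-t)e_{2j}+te_{2j+1}}{4N}+\frac{1+t-1/N}4e_{2k+2},$$
$$W_{j,t}=\frac14-\rho(t^2+s_j),\qquad h=\frac1{16}e_0+\frac{15}{16}e_{2k+3}.$$

Condition (D1) holds because $2\rho\le\theta/4$. Condition (D3) follows as in Appendix A.1, because $\ell_{j,t}(p)$ is a quadratic in $t$ with leading coefficient $-\rho$, and $\rho/N^2>2\theta^2$.

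For (D2), let $\alpha_j=\rho(s_j-\sigma_j^2)$. Set $p_0=0$, $p_1=p_{2k+2}=\frac12$, $p_{2k+3}=\frac{11}{15}$, and
$$p_{2j}=\tfrac12+4N\alpha_j,\qquad p_{2j+1}=\tfrac12+4N(\alpha_j+2\rho\sigma_j)\qquad(1\le j\le k).$$
These payments lie in $[0,1]$, since $12N\rho\le\frac12$ by (5). Decoy $(j,t)$ costs $\frac14+\rho(t^2+s_j)$ and is paid $\frac14+\alpha_j+2\rho\sigma_jt$ in expectation. So $\ell_{j,t}(p)=-\rho(t-\sigma_j)^2$. Also $\ell_h(p)=0$.

It remains to verify FOSD. The decoy costs strictly increase when ordered by $t$ first and then by $j$, because $s_j\le1/N^2$. Every decoy has $F(1)=\frac12$ and $F(2k+3)=0$. For $2\le\omega\le2k+2$, the tail $F_{j,t}(\omega)$ is nondecreasing in $j$ and lies in $[\frac{1+t-1/N}4,\frac{1+t}4]$. So the decoys form a stochastic dominance chain in the order of their costs.

On $[1,2k+2]$, the hidden action's tails are at least $\frac18+\frac{15}{32}>\frac12$, so it dominates every decoy. On $[1,2k+3]$ they are at most $\frac34<\frac{15}{16}$, so $h$ dominates it. Finally, $h^+$ dominates $h$. By (6), every $I_\sigma$ satisfies FOSD.

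With $N=\lfloor(512\varepsilon)^{-1/2}\rfloor$, Lemma 4.6 gives a lower bound of $(1/\varepsilon)^{\Omega(m)}$. With $\varepsilon=2^{-19}$ and $N=32$, there are $32k+4\le16m$ actions, and the lemma gives $2^{k-1}-1$. ∎

### A.3 Proof of Theorem 4.3

**Types.** Let $d=m-1$. A type is a pair $(x,\tau)$, where $x$ is uniform on the box $[\frac1{2d},\frac1d]^d$ and $\tau\in[\frac14,\frac34]$. Write $|x|=\sum_\omega x_\omega$, so that $|x|\le1$ and $\mathbf E|x|=\frac34$. Besides the null action, the type can *work*, with distribution $(1-|x|,x)$ and cost $\tau|x|>0$. Such a pair of actions satisfies MLRP and CDFP.

For a contract $p$, let $q=(p_\omega-p_0)_{\omega\ge1}$ and $s=\langle x,q\rangle/|x|$. The agent works exactly when $\tau\le s$. If $G(\cdot\mid x)$ is the conditional distribution function of $\tau$, then
$$u(p)=\mathbf E_x\big[\,|x|(1-s)\,G(s\mid x)\big]-p_0.$$

**Instances.** In the base instance, $G_0(s)$ equals $0$ below $\frac14$, equals $\frac1{4(1-s)}$ on $[\frac14,\frac34]$, and equals $1$ above $\frac34$. Its utility satisfies $u_0(p)\le\frac3{16}$, with equality when $p_0=0$ and $q\in[\frac14,\frac34]^d$.

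Let $\chi$ equal $1$ on $[\frac38,\frac58]$, equal $0$ outside $(\frac14,\frac34)$, and be linear in between. Set
$$\lambda=\frac1{200dN},\qquad\nu=16\pi dN,\qquad\mathcal Z=\Big\{\frac38+\frac i{4N}:0\le i<N\Big\}^d.$$
Note that $\varepsilon\le\lambda/8$. For $z\in\mathcal Z$, define instance $z$ by
$$G_z(s\mid x)=G_0(s)+\lambda\chi(s)\cos\big(\nu(s|x|-\langle x,z\rangle)\big).$$
On $(\frac14,\frac34)$ we have $G_0'\ge\frac49$, while the added term has Lipschitz constant at most $\lambda(8+\nu)<\frac49$. So $G_z$ is a distribution function, and $G_z\ge\frac13\chi$.

The functions $x\mapsto e^{\mathrm i\nu\langle x,z\rangle}$, for $z\in\mathcal Z$, are orthonormal on the box, since $\nu(z-z')\in4\pi d\,\mathbb Z^d$. Apply Bessel's inequality to $w(x)e^{\mathrm i\nu\langle x,q\rangle}$, for any bounded real function $w$. This gives
$$\sum_{z\in\mathcal Z}\Big(\mathbf E_x\big[w(x)\cos(\nu\langle x,q-z\rangle)\big]\Big)^2\le\mathbf E_x\big[w(x)^2\big].\tag{9}$$

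**A contract is good for few instances.** We have
$$u_z(p)-u_0(p)=\lambda\,\mathbf E_x\big[\,|x|(1-s)\chi(s)\cos(\nu\langle x,q-z\rangle)\big].$$
At $p=(0,z)$, this is at least $\lambda\cdot\frac34\cdot\frac38>\lambda/4$. So any $\varepsilon$-optimal contract for instance $z$ has $u_z(p)-u_0(p)\ge\lambda/8$. By (9), $\sum_z(u_z(p)-u_0(p))^2\le\lambda^2$. Hence each contract is $\varepsilon$-optimal for at most $64$ instances.

**A query reveals little.** Fix $p$, and let $P_0$ and $P_z$ be the resulting outcome distributions. For $\omega\ge1$,
$$P_z(\omega)=\mathbf E[x_\omega G_z(s\mid x)]\ge\tfrac13\mathbf E[x_\omega\chi(s)].$$
By (9),
$$\sum_z\big(P_z(\omega)-P_0(\omega)\big)^2\le\lambda^2\,\mathbf E[x_\omega^2\chi(s)^2]\le\frac{\lambda^2}d\,\mathbf E[x_\omega\chi(s)].$$
For outcome $0$, we have $P_z(0)\ge1-\mathbf E|x|=\frac14$, and (9) gives $\sum_z(P_z(0)-P_0(0))^2\le\lambda^2$. Bounding relative entropy by $\chi^2$-divergence, with the convention $0/0=0$,
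$$\sum_z\mathrm{KL}(P_0\|P_z)\le\sum_z\sum_\omega\frac{(P_z(\omega)-P_0(\omega))^2}{P_z(\omega)}\le3\lambda^2+4\lambda^2=7\lambda^2.$$

**Conclusion.** Consider an algorithm with $Q$ queries. By the chain rule, the relative entropies from its transcript on the base instance to its transcripts on the instances $z$ sum to at most $7\lambda^2Q$. By Pinsker's and Jensen's inequalities, its average success probability over $z\in\mathcal Z$ is at most
$$\frac{64}{N^d}+\sqrt{\frac{7\lambda^2Q}{2N^d}}.$$
Since $N^d\ge256$, success with probability $1/2$ requires $Q\ge N^d/(56\lambda^2)\ge N^{d+2}=N^{m+1}$. ∎
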